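\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\dl}{\,\mathrm{d}\lambda}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oF}{\overline{\mathcal{F}}}

\title{A short proof of uniform convergence\\ for complex $[0,1]$-martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barral, Jin and Mandelbrot found a moment condition under which the primitives $F_n$ of a complex $[0,1]$-martingale converge uniformly to a H\"older continuous function. We give a short, self-contained proof of their theorem. A one-line recursion bounds the moments of $\|F_n-F_{n-1}\|_\infty$, and the convergence, integrability and regularity of the limit are then read off a single series. The proof uses no chaining, no compactness and no martingale convergence theorem, and it quotes no maximal inequality. It also gives an exponential rate of uniform convergence.
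\end{abstract}

\section{Introduction}

\subsection{Foreword about complex martingales}
Mandelbrot's cascades \cite{M,KP}, and more generally Kahane's $T$-martingales \cite{K}, produce random measures as limits of measures $Q_n\dl$, where $Q_n$ is a product of $n$ independent nonnegative weights of mean $1$. When the weights are complex, the total variation of $Q_n\dl$ may blow up, and one studies instead the primitives $F_n(t)=\int_0^tQ_n\dl$. For weights whose range of dependence shrinks geometrically, Barral, Jin and Mandelbrot \cite{BJM1} gave a condition for $F_n$ to converge uniformly to a H\"older continuous limit, and another for $F_n$ to tend to $0$. Their result is Theorem~\ref{main} below.

\subsection{Known methods to obtain the convergence}
The proof in \cite{BJM1}, the only one we know of in this generality, has five steps.
\begin{enumerate}\itemsep0pt
\item A maximal inequality quoted from Shao controls $F_n-F_{n-1}$ on the $b$-adic grid of generation~$n$.
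\item Doob's inequality, the Borel--Cantelli lemma and an induction over finer and finer grids show that the sequence $(F_n)$ is equicontinuous.
\item The Arzel\`a--Ascoli theorem gives almost sure uniform convergence.
\item A second recursion over the grids bounds the moments of the limit.
\item A theorem on vector-valued martingales gives convergence in $L^1$.
\end{enumerate}
Particular models have been treated separately. For $b$-adic independent cascades, \cite{BJM2} also controls the modulus of continuity through $b$-adic increments, and a boundary case is settled in \cite{MRV} by tightness and a theorem on Banach-valued martingales. For complex Gaussian chaos, the von Bahr--Esseen inequality \cite{vBE} gives convergence in a space of distributions \cite{JSW}, and wavelets give the regularity \cite{JSV}.

\subsection{A direct alternative}
We estimate $F_n-F_{n-1}$ on the whole of $[0,1]$, and not just on a grid. This is done from first principles, by the recursion \eqref{rec}. The series $\sum_n(F_n-F_{n-1})$ then converges normally, at an exponential rate. Since $F_n$ oscillates little at scale $b^{-n}$, the H\"older continuity of the limit follows from the triangle inequality. Thus step 1 gets an elementary proof, and steps 2--5 are no longer needed.

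The ingredients have precedents. We keep from \cite{BJM1} the splitting of the grid into well-separated classes, as well as the easy argument for convergence to $0$. The recursion is a variant of Lindley's \cite{L}, whose use to bound maxima of partial sums is classical (see \cite{NW,S}). Our variant replaces the barrier $0$ by the total variation over one cell, and so controls the path between grid points too. The accompanying Taylor estimate is the usual one behind inequalities of von Bahr--Esseen type (see \cite{P}). Deducing smoothness from a rate of approximation is Bernstein's method \cite[Chapter~7]{DL}, and Shmerkin and Suomala \cite[Theorem~4.1]{SS} proceed in a similar way for a class of nonnegative martingales. No result of these works is used in the proof.

\subsection{Definitions}
Let $b\ge2$ be an integer and $\A=\{0,\dots,b-1\}$. For $n\ge0$, the words $w\in\A^n$ index the intervals $I_w$ of the form $[jb^{-n},(j+1)b^{-n})$, $0\le j<b^n$, called the $b$-adic intervals of generation $n$. We write $\|\cdot\|_\infty$ for the supremum norm on $[0,1]$, $\|\cdot\|_q$ for the norm of $L^q(\Omega,\mathbb P)$, and $x_+=\max(x,0)$.

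\section{A class of complex $[0,1]$-martingales}

\subsection{Definition}
The setting is that of \cite{BJM1}. Let $P_n:[0,1]\times\Omega\to\mathbb C$, $n\ge1$, be jointly measurable. Put
\[
\F_n=\sigma\bigl(P_m(t):m\le n,\ t\in[0,1]\bigr),\qquad
\oF_n^I=\sigma\bigl(P_m(t):m>n,\ t\in I\bigr),
\]
so that $\F_0$ is trivial. We assume that there are integers $b\ge2$ and $N\ge1$ such that the following hold for all $n\ge1$.
\begin{itemize}\itemsep0pt
\item[(P1)] Each $P_n(t)$ is integrable, with mean $1$.
\item[(P2)] $\F_n$ is independent of $\oF_n^{[0,1]}$.
\item[(P3)] When $I$ runs over a family of $b$-adic intervals of generation $n$ at pairwise distances at least $Nb^{-n}$, the $\sigma$-fields $\oF_n^I$ are mutually independent.
\end{itemize}
Let $\lambda$ be a Radon measure on $[0,1]$, with $\lambda(\{1\})=0$ (see Remark~\ref{rem}). Set $Q_0=1$, $Q_n=P_1\cdots P_n$ and
\[
F_n(t)=\int_{[0,t]}Q_n\dl .
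\]
By (P1) and (P2), $(Q_n(t),\F_n)_{n\ge0}$ is a martingale for each $t$.

\subsection{Convergence theorem for $(F_n)_{n\ge1}$}
For $p>0$, omitting the intervals of measure $0$ from the sum, let
\[
S(n,p)=\sum_{w\in\A^n}\lambda(I_w)^{p-1}\int_{I_w}\E|Q_n|^p\dl,
\qquad
\varphi(p)=\liminf_{n\to\infty}\Bigl(-\frac1n\log_bS(n,p)\Bigr).
\]

\begin{theorem}[{\cite[Theorem 2.1]{BJM1}}]\label{main}\leavevmode
\begin{enumerate}
\item[\rm(1)] Let $p\in(0,1)$ satisfy $\varphi(p)>0$. Assume that, for some sequence $\psi(n)=o(n)$,
\[
\E\sup_{I_w}|Q_n|^p\le e^{\psi(n)}\,\E|Q_n(t)|^p\qquad(n\ge1,\ w\in\A^n,\ t\in I_w).
\]
Then $\|F_n\|_\infty\to0$ almost surely.
\item[\rm(2)] Let $p\in(1,2]$ satisfy $\varphi(p)>0$. Then there is a random function $F$ with $\E\|F\|_\infty^p<\infty$ such that $\|F_n-F\|_\infty\to0$ almost surely and in $L^p$, hence in $L^1$. Almost surely, $F$ is $\gamma$-H\"older continuous for every $\gamma$ with $0<\gamma<\sup_{q\in(1,p]}\varphi(q)/q$.
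\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
(1) In case (2) we get $\E F(t)=\lambda([0,t])$, so the limit is nontrivial when $\lambda\ne0$. The proof gives more. If $q\in(1,p]$ and $0<\gamma<\varphi(q)/q$, then $\sup_nb^{n\gamma}\|F-F_n\|_\infty$ and the $\gamma$-H\"older constant of $F$ both belong to $L^q$.

(2) The condition $\lambda(\{1\})=0$ is implicit in \cite{BJM1}, where the $F_n$ are continuous. It cannot be omitted: for $\lambda=\delta_1$ all the sums $S(n,p)$ vanish, while $F_n(1)$ may be any product of independent variables of mean $1$.
\end{remark}

\subsection{Examples}
In a canonical cascade, $\lambda$ is the Lebesgue measure and $P_n$ is constant on each interval of generation $n$, all the values being independent copies of a complex variable $W$ of mean $1$. Here $\varphi(q)=q-1-\log_b\E|W|^q$, so part (2) applies when $\E|W|^p<b^{p-1}$ for some $p\in(1,2]$. The theorem also covers the compound Poisson and log-infinitely divisible cascades of \cite[Section~2.3]{BJM1}.

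\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Since $x\mapsto x^p$ is subadditive,
\[
\|F_n\|_\infty^p\le\Bigl(\sum_{w\in\A^n}\int_{I_w}|Q_n|\dl\Bigr)^p
\le\sum_{w\in\A^n}\lambda(I_w)^p\sup_{I_w}|Q_n|^p .
\]
Averaging the hypothesis over $t\in I_w$ with respect to $\lambda$, we get $\E\|F_n\|_\infty^p\le e^{\psi(n)}S(n,p)$. This bound decays exponentially. Hence, for $n_0$ large, $\sum_{n\ge n_0}\|F_n\|_\infty^p$ has finite mean, and its terms tend to $0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For $q>1$, H\"older's inequality and the conditional Jensen inequality give
\begin{equation}\label{basic}
\E\Bigl(\int_I|f|\dl\Bigr)^q\le\lambda(I)^{q-1}\int_I\E|f|^q\dl
\qquad\text{and}\qquad
\E|Q_{n-1}(t)|^q\le\E|Q_n(t)|^q ,
\end{equation}
for every interval $I$ and jointly measurable $f$. Let
\[
V_n=\max_{w\in\A^n}\int_{I_w}|Q_n|\dl,\qquad D_n=\|F_n-F_{n-1}\|_\infty .
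\]
Bounding the maximum of the $q$th powers by their sum, we have $\|V_n\|_q\le S(n,q)^{1/q}$. The point is that $D_n$ obeys the same bound up to a constant, as we show at the end of the section.

\begin{proposition}\label{prop}
If $q\in(1,2]$, $n\ge1$ and $S(n,q)<\infty$, then $\|D_n\|_q\le16\,b(N+1)\,S(n,q)^{1/q}$.
\end{proposition}

Fix $q\in(1,p]$ and $\gamma$ with $0<\gamma<\varphi(q)/q$. The sum $S(n,q)$ is finite exactly when $\int\E|Q_n|^q\dl$ is. This holds for large $n$, hence for all $n$ by \eqref{basic}. By the definition of $\varphi$, the series $\sum_nb^{n\gamma}S(n,q)^{1/q}$ converges. So, by Minkowski's inequality,
\[
K=\sum_{n\ge0}b^{n\gamma}(V_n+D_{n+1})\quad\text{belongs to }L^q .
\]
On the almost sure event $\{K<\infty\}$ we have $\sum_nD_n<\infty$. Thus $F_n$ converges uniformly to a function $F$, and
\begin{equation}\label{rate}
V_n+\|F-F_n\|_\infty\le V_n+\sum_{m\ge n}D_{m+1}\le Kb^{-n\gamma}\qquad(n\ge0).
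\end{equation}
With $q=p$, this gives the convergence in $L^p$. It also gives $\|F\|_\infty\le K\in L^p$, because $\|F_0\|_\infty=V_0$.

Given $0\le s<t\le1$, choose $n\ge0$ with $b^{-n-1}<t-s\le b^{-n}$. The interval $(s,t]$ meets at most two intervals of generation $n$, so $|F_n(t)-F_n(s)|\le2V_n$. By \eqref{rate},
\[
|F(t)-F(s)|\le2V_n+2\|F-F_n\|_\infty\le2Kb^{-n\gamma}\le2b^\gamma K\,(t-s)^\gamma .
\]
To conclude, apply this along a sequence of pairs $(q,\gamma)$ in which $\gamma$ tends to $\sup_{q\in(1,p]}\varphi(q)/q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Number the intervals of generation $n$ from left to right, and sort them into classes according to their number modulo $b(N+1)$. Fix a class $J_1,\dots,J_r$, listed from left to right, and a direction $\zeta\in\{\pm1,\pm i\}$. Put
\[
g=\operatorname{Re}\bigl(\zeta(Q_n-Q_{n-1})\bigr),\qquad
X_k=\int_{J_k}g\dl,\qquad Z_k=\int_{J_k}|g|\dl .
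\]
By \eqref{basic}, $\E|g(t)|^q\le2^q\,\E|Q_n(t)|^q$, and so $\sum_k\E Z_k^q\le2^qS(n,q)$. Define, from right to left,
\begin{equation}\label{rec}
M_{r+1}=0,\qquad M_k=\max(Z_k,\,X_k+M_{k+1}).
\end{equation}
Then $0\le M_k\le Z_k+\dots+Z_r$, so $M_k\in L^q$. Unfolding \eqref{rec} gives $M_1\ge X_1+\dots+X_{k-1}+Z_k$ for each $k\le r$. Taking for $J_k$ the last interval of the class that meets $[0,t]$, if there is one, we get
\begin{equation}\label{path}
\int_{[0,t]\cap(J_1\cup\dots\cup J_r)}g\dl\le M_1\qquad\text{for all }t\in[0,1].
\end{equation}

We now bound $M_1$. The derivative $h(u)=q\,u_+^{q-1}$ of $u\mapsto u_+^q$ satisfies $|h(u)-h(v)|\le q|u-v|^{q-1}$, since $0<q-1\le1$. Integrating, we find $(y+x)_+^q\le y^q+qy^{q-1}x+|x|^q$ for $y\ge0$ and $x\in\mathbb R$. As $|X_k|\le Z_k$, it follows that
\begin{equation}\label{step}
M_k^q\le Z_k^q+(M_{k+1}+X_k)_+^q\le M_{k+1}^q+qM_{k+1}^{q-1}X_k+2Z_k^q .
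\end{equation}

The term $M_{k+1}^{q-1}X_k$, which is integrable by H\"older's inequality, has mean $0$. To see this, let $\mathcal H$ be generated by $\F_{n-1}$ and the variables $P_n(u)$, $u\in J_{k+1}\cup\dots\cup J_r$. Then $M_{k+1}$ is $\mathcal H$-measurable.\footnote{Up to a null set. If $f$ is $\lambda\otimes\mathbb P$-integrable and each $f(u)$ is $\mathcal H$-measurable, then by Fubini's theorem $Y=\int f\dl$ is orthogonal to $\xi-\E(\xi\mid\mathcal H)$ for all bounded $\xi$, so $Y=\E(Y\mid\mathcal H)$ almost surely. Apply this to $X_j$ and $Z_j$, $j>k$.}
The intervals of generation $n-1$ containing $J_1,\dots,J_r$ are at pairwise distances at least $Nb^{-(n-1)}$. So by (P2) and (P3) at generation $n-1$, $P_n(t)$ is independent of $\mathcal H$ for $t\in J_k$. (If $n=1$, then $r=1$ and $\mathcal H$ is trivial.) Hence $Q_n(t)-Q_{n-1}(t)=Q_{n-1}(t)(P_n(t)-1)$ has conditional mean $0$ given $\mathcal H$, and Fubini's theorem gives $\E(X_k\mid\mathcal H)=0$, as required.

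Taking expectations in \eqref{step} and summing over $k$, we obtain
\[
\E M_1^q\le2\sum_{k=1}^r\E Z_k^q\le2^{q+1}S(n,q)\le4^qS(n,q).
\]
Finally, $|z|\le\sum_\zeta(\operatorname{Re}\zeta z)_+$ for all $z\in\mathbb C$. So by \eqref{path}, $D_n$ is at most the sum of the variables $M_1$ over all classes and directions. There are at most $4b(N+1)$ of them, and each has $L^q$ norm at most $4S(n,q)^{1/q}$.
\end{proof}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{vBE} B. von Bahr and C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} \textbf{36} 299--303.

\bibitem{BJM1} J. Barral, X. Jin and B. Mandelbrot (2010). Uniform convergence for complex $[0,1]$-martingales. \emph{Ann. Appl. Probab.} \textbf{20} 1205--1218. arXiv:0812.4556.

\bibitem{BJM2} J. Barral, X. Jin and B. Mandelbrot (2010). Convergence of complex multiplicative cascades. \emph{Ann. Appl. Probab.} \textbf{20} 1219--1252. arXiv:0812.4557.

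\bibitem{DL} R. A. DeVore and G. G. Lorentz (1993). \emph{Constructive Approximation}. Springer, Berlin.

\bibitem{JSV} J. Junnila, E. Saksman and L. Viitasaari (2019). On the regularity of complex multiplicative chaos. arXiv:1905.12027.

\bibitem{JSW} J. Junnila, E. Saksman and C. Webb (2018). Decompositions of log-correlated fields with applications. arXiv:1808.06838.

\bibitem{K} J.-P. Kahane (1987). Positive martingales and random measures. \emph{Chinese Ann. Math. Ser. B} \textbf{8} 1--12.

\bibitem{KP} J.-P. Kahane and J. Peyri\`ere (1976). Sur certaines martingales de Beno\^it Mandelbrot. \emph{Adv. Math.} \textbf{22} 131--145.

\bibitem{L} D. V. Lindley (1952). The theory of queues with a single server. \emph{Proc. Cambridge Philos. Soc.} \textbf{48} 277--289.

\bibitem{MRV} T. Madaule, R. Rhodes and V. Vargas (2015). Continuity estimates for the complex cascade model on the phase boundary. arXiv:1502.05655.

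\bibitem{M} B. Mandelbrot (1974). Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier. \emph{J. Fluid Mech.} \textbf{62} 331--358.

\bibitem{NW} C. M. Newman and A. L. Wright (1981). An invariance principle for certain dependent sequences. \emph{Ann. Probab.} \textbf{9} 671--675.

\bibitem{P} I. Pinelis (2010). Best possible bounds of the von Bahr--Esseen type. arXiv:1008.5350.

\bibitem{S} Q.-M. Shao (2000). A comparison theorem on moment inequalities between negatively associated and independent random variables. \emph{J. Theoret. Probab.} \textbf{13} 343--356.

\bibitem{SS} P. Shmerkin and V. Suomala (2014). Spatially independent martingales, intersections, and applications. arXiv:1409.6707.

\end{thebibliography}

\end{document}
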